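# The range of diffusivities for which the total population size is convex in logistic models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the total population size of the steady diffusive logistic equation as a function of the resource distribution, whose mean $m_0$ and upper bound $\kappa$ are prescribed. Mazari, Nadin and Privat proved that this functional is strictly convex once the diffusivity exceeds an unspecified threshold. We find this threshold for all $m_0$ and $\kappa$, in every dimension, up to factors depending only on the habitat. We also prove that convexity fails for all diffusivities below a threshold of the same order. Exact asymptotic constants are obtained for scarce resources in dimensions $n\ge2$, and for abundant resources in dimensions $n\le2$. Finally, we show that a single exact threshold does not exist in general: in some smooth habitats, increasing the diffusivity destroys convexity.

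## 1 Introduction

### 1.1 Motivations and state of the art

Let $\Omega\subset\mathbb R^n$ be a bounded connected domain of class $\mathscr C^2$. A species with diffusivity $\mu>0$, living on resources $m\ge0$, has as equilibrium density the unique positive solution $\theta=\theta_{m,\mu}$ of
$$\mu\Delta\theta+\theta(m-\theta)=0\ \text{ in }\Omega,\qquad \partial_\nu\theta=0\ \text{ on }\partial\Omega.\tag{LDE}$$
We write $\overline z$ for the mean of $z$ over $\Omega$. For $0<m_0<\kappa$, the total population size and the admissible class are
$$\mathcal F_\mu(m)=\overline{\theta_{m,\mu}},\qquad \mathcal M_{m_0,\kappa}=\{m\in L^\infty(\Omega):\ 0\le m\le\kappa,\ \overline m=m_0\}.$$

The problem of maximizing $\mathcal F_\mu$ was raised by Lou [8]. The main theorem of Mazari, Nadin and Privat [9, Theorem 1] gives a number $\mu^*(\Omega,\kappa,m_0)$ such that $\mathcal F_\mu$ is strictly convex on $\mathcal M_{m_0,\kappa}$ for $\mu\ge\mu^*$. It follows that maximizers are then *bang-bang*, that is, they take only the values $0$ and $\kappa$. The proof expands $\theta_{m,\mu}$ in powers of $1/\mu$, and $\mu^*$ is not estimated.

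The bang-bang consequence is now well understood. Nagahara and Yanagida [13] obtained it under a regularity assumption, and it was proved for every $\mu>0$ in [10] by means of highly oscillating perturbations. The regularity of optimal sets is studied in [3], their fragmentation in [10, 11], and small resources on an interval in [6].

Oscillating perturbations test the second derivative of $\mathcal F_\mu$ only in special directions, so they do not decide convexity. To our knowledge, the convexity theorem of [9] has not been improved, and the following question has remained open.

> *For which values of $\mu$, $m_0$ and $\kappa$ is $\mathcal F_\mu$ convex on $\mathcal M_{m_0,\kappa}$?*

In biological terms, convexity means that averaging two environments with the same total resources never produces more than the average of their populations.

### 1.2 Main results

We introduce two thresholds:
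$$\mu^+=\inf\{s>0:\ \mathcal F_\mu\text{ is strictly convex on }\mathcal M_{m_0,\kappa}\text{ for every }\mu>s\},$$
$$\mu^-=\sup\{s\ge0:\ \mathcal F_\mu\text{ fails to be convex on }\mathcal M_{m_0,\kappa}\text{ for every }\mu\in(0,s)\}.$$
Clearly $\mu^-\le\mu^+$. The theorem of [9] states that $\mu^+<\infty$.

#### 1.2.1 The threshold has an explicit order for all parameters

For $s\in(0,1]$, define the following rates.

| | $n=1$ | $n=2$ | $n\ge3$ |
|---|---|---|---|
| $a_n(s)$ | $s$ | $s\log(e/s)$ | $s^{2/n}$ |
| $b_n(s)$ | $s^{4/3}$ | $s\sqrt{\log(e/s)}$ | $s^{2/n}$ |

**Theorem 1.** *Let $n\ge1$. There are $c,C>0$, depending only on $\Omega$, such that for all $0<m_0<\kappa$, with $\rho=m_0/\kappa$,*
$$c\,\kappa\,a_n(\rho)\,b_n(1-\rho)\ \le\ \mu^-\ \le\ \mu^+\ \le\ C\,\kappa\,a_n(\rho)\,b_n(1-\rho).$$

In particular, convexity fails for small $\mu$ in every habitat. On the other hand, for any fixed $\mu$ and $\kappa$, strict convexity holds when $m_0$ is close enough to $0$ or to $\kappa$. For fixed $m_0$, the number $\mu^*$ of [9] can be chosen independent of $\kappa$ if and only if $n=1$.

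#### 1.2.2 The transition is sharp for scarce or abundant resources

Let $\omega_n$ be the volume of the unit ball. For $n\ge3$, let $j_n$ be the first positive zero of the Bessel function $J_{n/2-2}$, so that $j_3=\pi/2$.

**Theorem 2.**

1. *If $n\ge2$ and $\rho\to0$, both $\mu^-$ and $\mu^+$ are equivalent to $A_n\kappa\,a_n(\rho)$, where*
$$A_2=\frac{|\Omega|}{2\pi},\qquad A_n=\frac1{j_n^2}\Big(\frac{2|\Omega|}{\omega_n}\Big)^{2/n}\quad(n\ge3).$$
2. *If $n\le2$ and $\rho\to1$, both $\mu^-$ and $\mu^+$ are equivalent to $B_n\kappa\,b_n(1-\rho)$, where*
$$B_1=\frac{|\Omega|^2}{48^{2/3}},\qquad B_2=\frac{|\Omega|}{2\sqrt6\,\pi}.$$

These constants depend on the habitat only through its volume.

#### 1.2.3 Increasing the diffusivity may destroy convexity

Theorems 1 and 2 suggest that $\mu^-=\mu^+$ always holds. This is false.

**Theorem 3.** *For every $n\ge2$, there are a smooth bounded connected domain $\Omega$, parameters $0<m_0<\kappa$ and diffusivities $\mu_1<\mu_2$ such that $\mathcal F_{\mu_1}$ is strictly convex on $\mathcal M_{m_0,\kappa}$, whereas $\mathcal F_{\mu_2}$ is not convex on it. In particular, $\mu^-<\mu^+$.*

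The proofs use no series expansion. They start from the formula for the second derivative found in [10], written in the variable $\log\theta$, which is also used in [3].

Several other ingredients have precedents. Concentrated resources were used in [5, 7] to produce unbounded population-to-resource ratios, and the same effect enters Section 2.3. Half-balls at the boundary also govern the small-volume limit of the survival problem [12]. The reduction of a dumbbell to two patches, used for Theorem 3, is in the spirit of [4].

### 1.3 Tools and notations

Since $\theta_{tm,t\mu}=t\theta_{m,\mu}$, we take $\kappa=1$ except in Section 2.4. We write $\mathcal M_\rho=\mathcal M_{\rho,1}$, $\mu^\pm=\mu^\pm(\rho)$ and $w=\log\theta$. All equations carry Neumann conditions. The ball of radius $r$ centered at $0$ is $\mathbb B_r$. We fix $x_0\in\partial\Omega$ and set $E_r=\Omega\cap(x_0+\mathbb B_r)$.

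**The logistic equation.** The function $\theta$ lies above every positive subsolution and below every positive supersolution. In particular, $\theta\le\kappa$. Testing (LDE) with $1$, $1/\theta$ and $z^2/\theta$ gives
$$\int\theta^2=\int m\theta,\qquad \mu\int|\nabla w|^2=\int(\theta-m),\qquad \int mz^2\le\mu\int|\nabla z|^2+\int\theta z^2.\tag{1}$$

**Elliptic estimates.** For $y\in\overline\Omega$ and bounded $R>0$, the domains $(\Omega-y)/R$ are uniformly $\mathscr C^2$. Hence $W^{2,q}$ estimates and Harnack's inequality hold in them up to the boundary, with uniform constants. In particular, for bounded $\mu$,
$$\sqrt\mu\,\|\nabla z\|_\infty\le C(\|z\|_\infty+\mu\|\Delta z\|_\infty).\tag{2}$$

The Neumann heat kernel is at most $C\max(1,t^{-n/2})e^{-c|x-y|^2/t}$ [2, Theorem 3.2.9], and it converges exponentially to $1/|\Omega|$. Set $\Gamma(r)=1$, $1+\log_+(1/r)$ or $r^{2-n}$, for $n=1$, $n=2$ or $n\ge3$ respectively. Integrating in time shows that, for bounded $\mu$, the kernel of $\mathcal R_\mu=(1-\mu\Delta)^{-1}$ satisfies
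$$0\le\mathcal R_\mu(x,y)\le C\mu^{-n/2}\,\Gamma\big(|x-y|/\sqrt\mu\big)\,e^{-c|x-y|/\sqrt\mu}.\tag{3}$$
Likewise, after adding a constant to the Neumann Green function $G$,
$$z(x)=\overline z-\int G(x,y)\Delta z(y)\,dy,\qquad 0\le G(x,y)\le C\,\Gamma(|x-y|).\tag{4}$$

**Two linear lemmas.** These are proved in the Appendix. Put $A_1=|\Omega|^2/3$ and consider the nondecreasing function
$$\Lambda(\rho)=\sup\Big\{\int mz^2:\ m\in\mathcal M_\rho,\ \overline z=0,\ \|\nabla z\|_2=1\Big\}.$$

**Lemma 1.** *We have $\Lambda\le Ca_n$ on $(0,1]$ and $\limsup_{\rho\to0}\Lambda(\rho)/a_n(\rho)\le A_n$.*

*If $n\le2$, there are functions $z_r$, constant on $E_r$, with $\overline{z_r}=0$ and $\|\nabla z_r\|_2=1$, such that as $r\to0$:*

- *$z_r^2|_{E_r}\to|\Omega|/3$ if $n=1$;*
- *$z_r^2|_{E_r}\sim\pi^{-1}\log(1/r)$ and $\|z_r\|_4\to0$ if $n=2$.*

**Lemma 2.** *Let $n\le2$, $k_1=1/16$ and $k_2=1/(12\pi)$. The quantity*
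$$k(\mu)=\mu^{1+n/2}\sup_y\|\nabla\mathcal R_\mu^2\delta_y\|_2^2$$
*is bounded for bounded $\mu$, and $\limsup_{\mu\to0}k(\mu)\le k_n$. If the probability densities $f_\mu$ are supported in $\overline{E_r}$ with $r=o(\sqrt\mu)$, then*
$$\lim_{T\to\infty}\ \liminf_{\mu\to0}\ \mu^{1+n/2}\int_{E_{T\sqrt\mu}}|\nabla\mathcal R_\mu^2f_\mu|^2\ge k_n.$$

## 2 Proofs of the main results

### 2.1 The second order derivative

Let $u$ solve
$$-\mu\operatorname{div}(\theta^2\nabla u)+\theta^3u=\theta.\tag{5}$$
By the maximum principle,
$$(\max\theta)^{-2}\le u\le(\min\theta)^{-2}.\tag{6}$$
Set $p=\theta u$, $\varphi=\theta^2u$, $g=\frac12\log u$ and $V=\theta(1-\varphi)$. Then $p$ is the adjoint state, and
$$-\mu\Delta p+(2\theta-m)p=1,\qquad V=-\mu\operatorname{div}(\theta^2\nabla u)=\mu(p\Delta\theta-\theta\Delta p).\tag{7}$$
In particular, $\int V=0$. For $z\in W^{1,2}(\Omega)$, define
$$\ell(z)=\int\theta z-2\mu\int\nabla w\cdot\nabla z,\qquad Q(z)=2\mu\int\varphi|\nabla z|^2+\int Vz^2.$$
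Integrating by parts and writing $\zeta=e^gz$, we obtain
$$Q(z)=2\mu\int\theta^2\,\nabla z\cdot\nabla(uz)=2\mu\int\theta^2\big(|\nabla\zeta|^2-|\nabla g|^2\zeta^2\big).\tag{8}$$

**Lemma 3.** *If $Q>0$ on $\ker\ell\setminus\{0\}$ for every $m\in\mathcal M_\rho$, then $\mathcal F_\mu$ is strictly convex on $\mathcal M_\rho$. If $Q(z)<0$ for some $m\in\mathcal M_\rho$ and some $z\in\ker\ell$, then it is not convex.*

*Proof.* Fix $q>\max(n,2)$. Equation (LDE) reads $e^w-\mu\Delta w-\mu|\nabla w|^2=m$. The left side is a smooth map from the Neumann functions of $W^{2,q}$ to $L^q$. Its derivative
$$\mathcal Lz=\theta z-\mu\theta^{-2}\operatorname{div}(\theta^2\nabla z)$$
is an isomorphism. Thus $w$ depends smoothly on $m\in L^q$ near each point of $\mathcal M_\rho$.

The derivatives $z=\dot w$ and $\ddot w$ in a direction $h$ solve $\mathcal Lz=h$ and $\mathcal L\ddot w=2\mu|\nabla z|^2-\theta z^2$. By (5), $\int\varphi\,\mathcal L\psi=\int\theta\psi$ for every $\psi$. Therefore
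$$|\Omega|\,d^2\mathcal F_\mu(m)[h,h]=\int\theta(\ddot w+z^2)=Q(z),\qquad \int h=\ell(z).$$
This proves the first claim.

For the second, approximate $z$ in $W^{1,2}$ by Neumann functions of $W^{2,q}$, and restore $\ell(z)=0$ by adding a small constant. Next approximate $h=\mathcal Lz$ in $L^q$ by bounded functions of mean zero. Finally, replace $m$ by $(1-t)m+t\rho$ with $t>0$ small. The second derivative remains negative, and both directions $\pm h$ are now admissible. ∎

**Lemma 4.** *The function $\mu^-(\rho)/\rho$ is nonincreasing. Moreover, let $\gamma>0$ be continuous on $(0,\varepsilon_0]$, with $\gamma(0^+)=0$. If $\mathcal F_{\gamma(\varepsilon)}$ fails to be convex on $\mathcal M_{1-\varepsilon}$ for each $\varepsilon\le\varepsilon_0$, then $\mu^-(1-\varepsilon)\ge\gamma(\varepsilon)$ for these $\varepsilon$.*

*Proof.* For $0<t\le1$, we have $t\mathcal M_\rho\subset\mathcal M_{t\rho}$ and $\mathcal F_{t\mu}(tm)=t\mathcal F_\mu(m)$. So nonconvexity at $(\rho,\mu)$ implies nonconvexity at $(t\rho,t\mu)$. This gives the first claim. If $\mu\le\gamma(\varepsilon)$, choose $\varepsilon'\le\varepsilon$ with $\gamma(\varepsilon')/(1-\varepsilon')=\mu/(1-\varepsilon)$, and take $t=(1-\varepsilon)/(1-\varepsilon')$. ∎

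### 2.2 Proof of Theorems 1 and 2: the upper bounds

**Step 1: a sufficient condition for convexity.** Fix $\delta\in(0,1)$. We show that there is $K=K(\delta,\Omega)$ such that $\mathcal F_\mu$ is strictly convex on $\mathcal M_\rho$ whenever
$$\mu\ge\max\{(1+\delta)\Lambda(\rho),\ \delta a_n(\rho),\ K\rho\}.\tag{9}$$
In this step, constants depend only on $\delta$ and $\Omega$.

Let $\|\cdot\|_{q,m}$ be the $L^q$ norm for the probability measure $m\,dx/(\rho|\Omega|)$. Testing (LDE) with $\theta$ gives
$$\int m(\theta-\overline\theta)^2\le\Lambda(\rho)\int|\nabla\theta|^2\le\frac1{1+\delta}\int m\theta^2.$$
Hence $\|\theta\|_{2,m}\le C\overline\theta$.

Choose $q\in(1,2)$ with $q(n-2)<n$, and let $q'$ be its conjugate exponent. By (4) and the bathtub principle,
$$\int G(x,y)^qm(y)\,dy\le C\rho\,\big(a_n(\rho)/\rho\big)^q.$$
Since $-\mu\Delta\theta\le m\theta$, formula (4) and Hölder's inequality yield
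$$\|\theta\|_\infty\le\overline\theta+C\frac{a_n(\rho)}\mu\|\theta\|_{q',m}\le\overline\theta+C\|\theta\|_\infty^{1-2/q'}\,\overline\theta^{\,2/q'}.$$
Thus $\|\theta\|_\infty\le C\overline\theta$. By (1), $\overline\theta\ge\rho$ and $\overline\theta^{\,2}\le\rho\|\theta\|_\infty$, so $\|\theta\|_\infty\le C\rho$. Using (4) again, $\theta\ge\rho-C\rho^2/\mu\ge\rho/2$ if $K$ is large. By (6), $\varphi\ge c$ and $|V|\le C\rho$.

Now let $\ell(z)=0$. By (1), $\mu\|\nabla w\|_2^2\le C\rho$. The Poincaré inequality then gives
$$|\overline z|\le C\big(1+\sqrt{\mu/\rho}\big)\|\nabla z\|_2.$$
As $\int V=0$, we have $\int Vz^2=\int V(z-\overline z)^2+2\overline z\int V(z-\overline z)$. Therefore
$$Q(z)\ge\big(c\mu-C\rho-C\sqrt{\rho\mu}\big)\|\nabla z\|_2^2.$$
The coefficient is positive for large $K$, and $\ker\ell$ contains no nonzero constant. Lemma 3 proves the claim.

By Lemma 1, and since $\rho=o(a_n(\rho))$ for $n\ge2$, we obtain
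$$\mu^+(\rho)\le Ca_n(\rho)\ \text{ on }(0,1),\qquad \limsup_{\rho\to0}\frac{\mu^+(\rho)}{a_n(\rho)}\le A_n\ \text{ if }n\ge2.\tag{10}$$
In particular, we may assume from now on that $\mu\le\mu_0(\Omega)$.

**Step 2: estimates for abundant resources.** Let $\rho=1-\varepsilon$, $f=1-m$ and $\eta=1-\theta$. Suppose that $\varepsilon\mu^{-n/2}$ is small. By (3) and the bathtub principle, $\psi=2\mathcal R_{2\mu}f$ satisfies
$$t:=\|\psi\|_\infty\le Ca_n(\varepsilon\mu^{-n/2})\le\tfrac12.$$
The function $1-\psi$ is a subsolution of (LDE), because
$$-\mu\Delta(1-\psi)=\psi/2-f\le(1-\psi)(\psi-f).$$
Hence $0\le\eta\le t$, and $U=u-1$ satisfies $0\le U\le Ct$. These functions solve
$$-\mu\Delta\eta+\theta\eta=\theta f,\qquad -\mu\operatorname{div}(\theta^2\nabla U)+\theta^3U=\theta(1+\theta)\eta.\tag{11}$$
Integrating the first equation gives $\int\eta\le C\varepsilon$. We test the second with $U$, and apply (2) to $\theta$ and $p$. This gives
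$$\mu\int|\nabla g|^2\le C\varepsilon,\qquad \mu|\nabla g|^2\le C_0,\tag{12}$$
with $C_0=C_0(\Omega)$. Thus $\mu|\nabla g|^2/C_0$ takes values in $[0,1]$. If its mean is at most $\sigma\le1$, the definition of $\Lambda$ yields
$$\int|\nabla g|^2(\zeta-\overline\zeta)^2\le N\|\nabla\zeta\|_2^2,\qquad N:=C_0\Lambda(\sigma)/\mu.\tag{13}$$
Moreover, $\theta e^{-g}=1+O(t)$, and $\mu\|\nabla w\|_2^2\le\varepsilon|\Omega|$ by (1). Together with (12), this gives
$$\Big|\ell(e^{-g}\zeta)-\int\zeta\Big|\le C(t+\sqrt\varepsilon)\|\zeta\|_{W^{1,2}}.\tag{14}$$

For $n\le2$ we need a finer estimate. By (11),
$$\eta=\mathcal R_\mu(f+\eta^2-\eta f),\qquad \|\eta^2-\eta f\|_1\le Ct\varepsilon.$$
So (3) gives $\|\eta\|_2\le C\varepsilon\mu^{-n/4}$. The coefficients of the equation for $U$ differ by $O(t)$ from those of $(1-\mu\Delta)U=2\eta$. Testing it with $U$, and then testing the difference of the two equations with $U-2\mathcal R_\mu\eta$, we find
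$$\sqrt\mu\|\nabla U\|_2+\|U\|_2\le C\|\eta\|_2,\qquad \sqrt\mu\|\nabla(U-2\mathcal R_\mu\eta)\|_2\le Ct\|\eta\|_2.$$
Minkowski's inequality gives $\mu^{1+n/2}\|\nabla\mathcal R_\mu^2F\|_2^2\le k(\mu)\|F\|_1^2$ for every $F$. Since $\nabla g=\nabla U/(2u)$, we conclude that
$$\|\nabla g-\nabla\mathcal R_\mu^2f\|_2\le Ct\varepsilon\mu^{-\frac12-\frac n4},\qquad \mu^{1+\frac n2}\|\nabla g\|_2^2\le\tilde k\,\varepsilon^2|\Omega|^2,\tag{15}$$
where $\tilde k=\max(k(\mu),k_n)+Ct$.

**Step 3: convexity for abundant resources.** In the ranges of $\mu$ considered below, $\|\nabla g\|_2$ is bounded, by (12) or (15). Let $z=e^{-g}\zeta\in\ker\ell$. By (14), $|\overline\zeta|\le C(t+\sqrt\varepsilon)\|\nabla\zeta\|_2$. Hence (8) and (13) give
$$Q(z)\ge2\mu\Big[(1-t)^2-\big(\sqrt N+C(t+\sqrt\varepsilon)\big)^2\Big]\|\nabla\zeta\|_2^2.\tag{16}$$

If $n\ge3$ and $\mu\ge K\varepsilon^{2/n}$, take $\sigma=C\varepsilon$. Then $t+N\le C/K$, and the bracket is positive for large $K$ and small $\varepsilon$.

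If $n\le2$, let $\varepsilon\to0$ and $\mu=\lambda B_nb_n(\varepsilon)\le\mu_0$, with $\lambda\ge1+\delta$. Then $t\to0$. By (15), we may take $\sigma=\tilde k\varepsilon^2|\Omega|\mu^{-n/2}/C_0$, which tends to $0$. Lemma 1 gives
$$N\le(1+o(1))\frac{\tilde k}{k_1}\lambda^{-3/2}\quad(n=1),\qquad N\le(1+o(1))\frac{\tilde k}{k_2}\lambda^{-2}\,\frac{\log(\mu/\varepsilon^2)}{\log(1/\varepsilon)}\quad(n=2).$$
The ratio of logarithms is bounded, so $N\to0$ along sequences with $\lambda\to\infty$. If $\lambda$ stays bounded, then $\mu\to0$, $\tilde k\to k_n$ and the ratio tends to $1$. In both cases $\limsup N<1$, and the bracket in (16) is eventually positive.

By Lemma 3, we have proved
$$\mu^+(1-\varepsilon)\le Cb_n(\varepsilon)\ \text{ for small }\varepsilon,\qquad \limsup_{\varepsilon\to0}\frac{\mu^+(1-\varepsilon)}{b_n(\varepsilon)}\le B_n\ \text{ if }n\le2.\tag{17}$$
Estimates (10) and (17) contain all the upper bounds of Theorems 1 and 2.

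### 2.3 Proof of Theorems 1 and 2: the lower bounds

**Step 1: abundant resources, $n\le2$.** Fix $\lambda\in(0,1)$. Take $\mu=\lambda B_nb_n(\varepsilon)$ and $m=1-\chi_{E_r}$, where $|E_r|=\varepsilon|\Omega|$. Then $\varepsilon\mu^{-n/2}\to0$ and $r=o(\sqrt\mu)$, so (14), (15) and Lemma 2 apply. Given $\delta>0$, there is $T$ such that, for small $\varepsilon$,
$$\int_{E_{T\sqrt\mu}}|\nabla g|^2\ge(1-\delta)\,k_n\,\varepsilon^2|\Omega|^2\mu^{-1-n/2}.$$
By (14), adding a constant $o(1)$ to the function $z_{T\sqrt\mu}$ of Lemma 1 produces $\zeta$ with $\ell(e^{-g}\zeta)=0$. It satisfies
$$\int\theta^2|\nabla\zeta|^2\le1,\qquad \liminf_{\varepsilon\to0}\int\theta^2|\nabla g|^2\zeta^2\ge(1-\delta)\lambda^{-1-n/2}.$$
For small $\delta$, the last number exceeds $1$, so $Q(e^{-g}\zeta)<0$. Lemmas 3 and 4 give $\mu^-(1-\varepsilon)\ge\lambda B_nb_n(\varepsilon)$ for small $\varepsilon$. This completes the proof of Theorem 2(2).

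**Step 2: abundant resources, $n\ge3$.** Take nonzero $\zeta_1,\zeta_2\in\mathscr C_c^\infty(\mathbb B_1)$ with disjoint supports. Choose a smooth $m_*$ with values in $[\frac12,1]$, equal to $1$ outside $\mathbb B_1$, and oscillating so fast that
$$\int m_*^2|\nabla\zeta_i|^2<\int|\nabla m_*|^2\zeta_i^2,\qquad i=1,2.$$
For $x_1+\mathbb B_r\Subset\Omega$, set $m=m_*((\cdot-x_1)/r)$ and $\mu=sr^2$.

Both $\mu\Delta m$ and $\mu\Delta(1/m)$ are $O(s)$. For small $s$, the functions $m\pm Cs$ are therefore a supersolution and a subsolution, and $\theta=m+O(s)$. The maximum principle in (7) then gives $p=1/m+O(s)$. So $g=-\log m+O(s)$, uniformly in $r$.

We rescale (8) to $\mathbb B_1$ and use the lower semicontinuity of $g\mapsto\int m_*^2\zeta_i^2|\nabla g|^2$ under uniform convergence. It provides $s>0$, independent of $r$, such that $Q$ is negative at both functions $e^{-g}\zeta_i((\cdot-x_1)/r)$. Their supports are disjoint, so $Q$ is negative definite on their span. This plane meets $\ker\ell$ nontrivially.

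Here $1-\overline m$ is proportional to $r^n$. Lemmas 3 and 4 give $\mu^-(1-\varepsilon)\ge c\varepsilon^{2/n}$ for small $\varepsilon$.

The lower bound of Theorem 1 now holds in every dimension for $\rho\ge1-\varepsilon_0$, with some $\varepsilon_0>0$. By Lemma 4,
$$\mu^-(\rho)\ge c_1\rho\qquad\text{for }\rho\le1-\varepsilon_0.\tag{18}$$
This proves Theorem 1 for $n=1$. For $n\ge2$, only the limit $\rho\to0$ remains.

**Step 3: scarce resources, the limit profile.** Let $n\ge2$ and fix $\lambda\in(0,1)$. Consider any sequence of parameters with
$$\rho\to0,\qquad c_1\rho\le\mu\le\lambda A_na_n(\rho).$$
By (18), it suffices to prove nonconvexity along a subsequence. We omit the index of the sequence.

Define $r$ by $\mu=\lambda A_na_n(|E_r|/|\Omega|)$, so that $|E_r|\le\rho|\Omega|$. Let $m\in\mathcal M_\rho$ equal $1$ on $E_r$ and a constant $\beta$ elsewhere. Then $\beta\le\rho\le C\mu$.

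Set $R=\sqrt\mu$ if $n\ge3$, and $R=\mu/\|\theta\|_2$ if $n=2$. On $(\Omega-x_0)/R$, the functions
$$\hat\theta=\frac{R^2}\mu\,\theta(x_0+R\,\cdot),\qquad \hat m=\frac{R^2}\mu\,m(x_0+R\,\cdot)$$
solve (LDE) with diffusivity $1$. We claim that $R\to0$, so that the dilated domains converge to a half-space $H$, and that along a subsequence:

- **(a)** Away from $0$, $\hat m$ is locally bounded, and $\hat\theta$ converges locally in $\mathscr C^1$ to a positive function $\Theta$.
- **(b)** $\Theta\in L^q(H)$, with $q=2$ if $n=2$ and $q=2n/(n-2)$ if $n\ge3$.
- **(c)** On bounded sets, $\hat\theta$ is bounded in $L^3$ and bounded below by a positive constant.

*The case $n\ge3$.* Here $\hat\theta,\hat m\le1$, so $\hat\theta$ converges locally in $\mathscr C^1$, including near $0$. Also $r/R\to a:=j_n/\sqrt\lambda$. Testing the equation with $(\hat\theta-\beta)_+$ gives
$$\int|\nabla(\hat\theta-\beta)_+|^2+\int\hat\theta(\hat\theta-\beta)_+^2\le|\mathbb B_{r/R}|.$$
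Thus $\nabla\Theta\in L^2$ and $\Theta\in L^3$, and Sobolev's inequality gives (b).

If $\Theta\equiv0$, then (1) gives $\int_{H\cap\mathbb B_a}z^2\le\int_H|\nabla z|^2$ for all $z\in\mathscr C_c^\infty(\mathbb R^n)$. Since $a>j_n$, this contradicts formula (A.1) of the Appendix. Harnack's inequality yields $\Theta>0$ on $\overline H$, and (a) and (c) follow.

*The case $n=2$.* The function $z_r$ of Lemma 1 satisfies $\int_{E_r}z_r^2\sim\mu/\lambda$. By (1),
$$(\lambda^{-1}-1-o(1))\,\mu\le\|\theta\|_2\|z_r\|_4^2.$$
Hence $R\to0$. Next, $\beta\int\theta\le CR\|\theta\|_2^2$, so the first identity in (1) gives $\int_{E_r}\theta\sim\|\theta\|_2^2$. As $\theta\le1$, this implies $\mu/R\le Cr$. Therefore $r/R\le Cr^2/\mu\to0$. After dilation,
$$\int\hat\theta^2=1,\qquad \int_{\mathbb B_{r/R}}\hat m\hat\theta\to1,\qquad \hat m\le CR^2\ \text{ outside }\mathbb B_{r/R}.$$

It follows that $(1-\Delta)\hat\theta\le\hat m\hat\theta\chi_{\mathbb B_{r/R}}+2\hat\theta$. By (3), $\hat\theta$ is locally bounded in $L^3$, and locally uniformly bounded away from $0$. This gives the convergence in (a), and Fatou's lemma gives (b). Testing the equation with a cutoff $\xi$ equal to $1$ near $0$, we obtain $\int_H(\nabla\Theta\cdot\nabla\xi+\Theta^2\xi)=1$. So $\Theta\not\equiv0$, and $\Theta>0$ by Harnack's inequality.

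It remains to bound $\hat\theta$ from below near $0$. By (3), we can fix $s>0$ with $(1-\Delta)^{-1}\chi_{\mathbb B_s}\le1/4$. Fix $c\in(0,1)$ with $\hat\theta>c$ on $\partial\mathbb B_s$. Then $\psi=(c-\hat\theta)_+\chi_{\mathbb B_s}$ satisfies $(1-\Delta)\psi\le2c\chi_{\mathbb B_s}$ weakly. Hence $\psi\le c/2$, which proves (c).

**Step 4: scarce resources, a negative direction.** The dilation multiplies $Q$ and $\ell$ by positive constants. We therefore work in the dilated domain, with diffusivity $1$, and drop the hats.

We first show that
$$\int\theta\to\infty.\tag{19}$$
Otherwise, (1) and Fatou's lemma give $\nabla\log\Theta\in L^2(H)$. By Cauchy–Schwarz, the mean of $\log\Theta$ on the half-sphere of radius $s>1$ is then at least $-C-C\sqrt{\log s}$. By Jensen's inequality, this contradicts (b).

Away from $0$, the positive function $p$ satisfies $-\Delta p+Cp\ge1$ locally. By comparison in small balls, it is locally bounded below there by a positive constant. Harnack's inequality thus applies to $-\Delta p=(m-2\theta+1/p)p$. Let $u_0$ be the value of $u$ at a fixed point of $H$. Along a subsequence, $1/u_0$ has a finite limit, and
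$$\gamma=\tfrac12\log(u/u_0)$$
converges locally in $\mathscr C^1$, away from $0$, to some $\gamma_\infty$.

If $\gamma_\infty$ were constant on $H\setminus\mathbb B_1$, dividing (5) by $u_0$ and passing to the limit would make $\Theta$ constant there. This contradicts (b). Hence $\int_{H\setminus\mathbb B_1}\Theta^2|\nabla\gamma_\infty|^2>0$.

Let $\zeta$ be a cutoff equal to $1$ on $\mathbb B_T$, supported in $\mathbb B_{2T}$, with $|\nabla\zeta|\le2/T$. By (b) and Hölder's inequality, $\int_H\Theta^2|\nabla\zeta|^2\to0$ as $T\to\infty$. We fix $T>1$ such that
$$\int_H\Theta^2|\nabla\zeta|^2<\int_{H\cap(\mathbb B_T\setminus\mathbb B_1)}\Theta^2|\nabla\gamma_\infty|^2.$$
Let $\tilde\gamma$ be the truncation of $\gamma$ at fixed levels $\pm M$, where $|\gamma|<M$ on $\mathbb B_{2T}\setminus\mathbb B_1$. Set $z=e^{-\tilde\gamma}\zeta$. Since $\nabla z=0$ wherever the truncation acts, (8) gives, far enough along the sequence,
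$$\frac{Q(z)}{u_0}=2\int\theta^2\big(|\nabla\zeta|^2-|\nabla\tilde\gamma|^2\zeta^2\big)\le-c<0.$$

It remains to enforce the constraint. Let $\xi$ be a cutoff. Testing (LDE) with $\xi^2/\theta$, and (5) with $\xi^2/u$, gives
$$\int\xi^2|\nabla w|^2\le C\int(\theta\xi^2+|\nabla\xi|^2),\qquad \int\xi^2\theta^2|\nabla\gamma|^2\le C\int(\theta^3\xi^2+\theta^2|\nabla\xi|^2).$$
By (c), the functions $\nabla w$, $\theta\nabla\gamma$ and $\nabla\gamma$ are bounded in $L^2$ on $\mathbb B_{2T}$. So $\ell(z)$ and $u_0^{-1}\int\theta^2\nabla u\cdot\nabla z$ are bounded. By (19), $\tau=\ell(z)/\int\theta$ tends to $0$. Finally, $\ell(z-\tau)=0$, and
$$\frac{Q(z-\tau)}{u_0}=\frac{Q(z)}{u_0}-\frac{2\tau}{u_0}\int\theta^2\nabla u\cdot\nabla z$$
is eventually negative.

Lemma 3 gives $\liminf_{\rho\to0}\mu^-(\rho)/a_n(\rho)\ge A_n$. This completes the proofs of Theorems 1 and 2. ∎

### 2.4 Proof of Theorem 3

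We take $\kappa=6$. The habitat will be a dumbbell whose volume ratio is slightly larger than
$$v_*=(2-\sqrt3)\,e^{-\sqrt3}<\tfrac1{12}.$$
The function $y\mapsto\frac{1+y}{1-y}-\log y$ attains its minimum on $(0,1)$ at $y=2-\sqrt3$, and this minimum is $\log(1/v_*)$. Consequently,
$$\gamma(v):=\max_{1\le r\le1/v}\frac{1-vr}{1+vr}\log r<1\qquad\text{for }v_*<v<1.\tag{20}$$

**Step 1: the domains.** For $L\ge1$ and small $\alpha>0$, consider the smooth connected domain
$$\Omega=\{(x',x_n):\ |x'|^2<(x_n^2+\alpha^2)(1-x_n)(L+x_n)\}.$$
Let $\Omega^1=\Omega\cap\{x_n<0\}$ and $\Omega^2=\Omega\cap\{x_n>0\}$. As $\alpha\to0$, the ratio $|\Omega^2|/|\Omega^1|$ has a limit $v$. This limit is continuous in $L$, equals $1$ for $L=1$, and tends to $0$ as $L\to\infty$. So any $v\in(0,1)$ is attained. After a fixed dilation, $|\Omega^1|\to1$ and $|\Omega^2|\to v$.

Before this dilation, rescaling each cross-section maps $\Omega^2$ onto the convex set
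$$\{0<x_n<1,\ |x'|<(x_n+\alpha)\sqrt{1-x_n}\}.$$
This map and its inverse have derivatives bounded uniformly in $\alpha$. The same construction applies to $\Omega^1$. These convex sets have bounded diameter and contain a fixed ball. Let $z_i$ denote the mean of $z$ on $\Omega^i$. For some $q>2$ we thus have, uniformly in $\alpha$,
$$\|z-z_i\|_{L^q(\Omega^i)}\le C\|\nabla z\|_{L^2(\Omega^i)}.\tag{21}$$

Let $X$ minimize $\int|\nabla X|^2$ subject to $X_1=0$ and $X_2=1$, and let $c_\alpha>0$ be the minimum. A point has zero capacity for $n\ge2$, so $c_\alpha\to0$. Given $D>0$, we set $\mu=D/c_\alpha$. Then, for all $z$,
$$\mu\int\nabla X\cdot\nabla z=D(z_2-z_1),\qquad D(z_2-z_1)^2\le\mu\int|\nabla z|^2.\tag{22}$$

**Step 2: reduction to two patches.** Fix $D$ and let $\alpha\to0$. We pass to subsequences freely, and keep the notation $z_i$ for limits of means.

Call a family of Neumann functions *tame* if $|z|+\mu|\Delta z|$ is uniformly bounded. Then $\mu\int|\nabla z|^2$ is bounded, so $z-z_i\to0$ in $L^2(\Omega^i)$. Also $X-\chi_{\Omega^2}\to0$ in $L^2$. By (22),
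$$-\mu\int_{\Omega^2}\Delta z=\mu\int_{\Omega^1}\Delta z\longrightarrow D(z_2-z_1).\tag{23}$$
A tame family also satisfies, uniformly in $\Omega$,
$$\min(z_1,z_2)-o(1)\le z\le\max(z_1,z_2)+o(1).\tag{24}$$
Indeed, fix $s_0>\max z_i$. For small $\alpha$ and all $s\ge s_0$, the function $(z-s)_+$ vanishes on half of each $\Omega^i$. So (21) gives $\|(z-s)_+\|_q\le C\|\nabla(z-s)_+\|_2$. Stampacchia's truncation argument then yields $z\le s_0+C/\mu$. The lower bound is symmetric.

Consider resources with $0\le m\le6$ and $\overline m\ge c>0$. The family $\theta$ is tame, and (23) gives
$$\theta_1(m_1-\theta_1)=-D(\theta_2-\theta_1),\qquad v\theta_2(m_2-\theta_2)=D(\theta_2-\theta_1).\tag{25}$$
Since $\overline\theta\ge\overline m$, one of the $\theta_i$ is positive, and then both are. Put $r=\theta_2/\theta_1$ and $y=vr$. System (25) expresses $\theta_1$ as an increasing function of $r$, and $\theta_2$ as a decreasing one. Its positive solution is therefore unique.

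By (24) and (6), $\theta$ and $u$ are bounded above and below by positive constants. Hence $p$ is tame. Let $J=\lim\int_{\Omega^1}V$. From (7) and (23),
$$J=\theta_1(1-\theta_1^2u_1)=-v\theta_2(1-\theta_2^2u_2)=D\theta_1\theta_2(u_1-u_2).\tag{26}$$
If $J>0$, this gives $\theta_2^{-2}<u_2<u_1<\theta_1^{-2}$. These inequalities are reversed if $J<0$, and are equalities if $J=0$. Thus $d=\log(u_1/u_2)$ lies between $0$ and $2\log r$, and it has the sign of $J$.

Integrating by parts, we also obtain, for $\Psi$ of class $\mathscr C^1$ near the limit range of $\theta$,
$$\mu\int\varphi|\nabla\log u|^2=\int V\log u\to Jd,\qquad \mu\int\Psi'(\theta)|\nabla\theta|^2\to D(\theta_2-\theta_1)\int_{\theta_1}^{\theta_2}\Psi'.\tag{27}$$

Now let $z\in\ker\ell$, with $\mu\int|\nabla z|^2$ bounded. By (22) and the constraint, $z_1$ and $z_2$ are bounded. Set
$$\mathcal E=\lim\mu\int\varphi|\nabla z|^2,\qquad I=\lim2\mu\int\nabla w\cdot\nabla z,\qquad \tau=z_2-z_1.$$
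The constraint becomes $\theta_1(z_1+yz_2)=I$. Therefore
$$\lim Q(z)=2\mathcal E+J(z_1^2-z_2^2)=2\mathcal E-J\tau\,\frac{(1-y)\tau+2I/\theta_1}{1+y}.\tag{28}$$

**Step 3: nonconvexity at the larger diffusivity.** Fix $r=e^{\sqrt3}\in(5,6)$. Let $m$ be constant on each $\Omega^i$, with values
$$m_1=1-D(r-1),\qquad m_2=r+\frac{D(r-1)}{vr}.$$
For $v\ge v_*$ and small $D$, these values lie in $(0,6)$, and $m_1+vm_2>1$. The solution of (25) is $(\theta_1,\theta_2)=(1,r)$.

Take $z=-\log u+\text{const}$, with the constant chosen so that $\ell(z)=0$. Then $\tau=d$ and $\mathcal E=Jd>0$. By (28), $\lim Q(z)$ has the sign of
$$S=2(1+y)-(1-y)d-2I.$$

To compute $I$, let $P$ be the affine function with $P(\theta_i)=p_i$. The family $p-P(\theta)$ is tame, and both its means tend to $0$. It therefore tends to $0$ uniformly, and $\mu\int|\nabla(p-P(\theta))|^2\to0$. As $\nabla z=\nabla w-\nabla\log p$, formula (27) gives
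$$I=2D(r-1)\int_1^r\Big(\frac1{s^2}-\frac{P'}{sP(s)}\Big)ds.$$

By (26), $u_1=1-J$ and $r^2u_2=1+J/y$. In particular, $S$ is an explicit continuous function of $(D,v)$. As $D\to0$, we have $P(s)=(1+r-s)/r+O(D)$ and $J=D(r-1/r)+O(D^2)$. Hence
$$d=2\log r-D\Big(r-\frac1r\Big)\Big(1+\frac1y\Big)+O(D^2),$$
$$I=2D\Big(\frac{(r-1)^2}r+2\,\frac{r-1}{r+1}\log r\Big)+O(D^2).$$

For $v=v_*$, we have $y=2-\sqrt3$. Then $1+y=(1-y)\log r$ and $1/y-y=2\sqrt3$, so
$$S=D\Big[2\sqrt3\Big(r-\frac1r\Big)-4\frac{(r-1)^2}r-8\sqrt3\,\frac{r-1}{r+1}\Big]+O(D^2).$$
Since $5<r<6$, the bracket is less than $20.8-12.8-9.2<0$.

We fix a small $D=D_2$ for which $S<0$. By continuity, we then fix $v\in(v_*,1/12)$ for which $S<0$ still holds. Let $m_0$ be the mean of this $m$. By Lemma 3, $\mathcal F_{D_2/c_\alpha}$ is not convex on $\mathcal M_{m_0,6}$ for small $\alpha$.

**Step 4: convexity at the smaller diffusivity.** Keep $v$ and $m_0$, and let $D\le1/4$. Take any sequence $\alpha\to0$, with $m\in\mathcal M_{m_0,6}$ and $z\in\ker\ell$ normalized by $\mu\int\varphi|\nabla z|^2=1$. Constants below are independent of $D$ and of the sequence.

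Since $m_1+vm_2>1$ and $vm_2\le1/2$, we have $m_1\ge1/2$. By (25),
$$\theta_1\ge m_1-D\ge\tfrac14,\qquad v\theta_2^2\ge D(\theta_1-\theta_2).$$
So $\theta_2\ge c\sqrt D$. Then (26) and the ordering of the $u_i$ give $|J|\le C\sqrt D$ and $|d|\le C|\log D|$.

By (7), $-\mu\Delta p+12p\ge1$. Thus $p\ge1/12$ and $\varphi\ge\theta/12$. By Cauchy–Schwarz and (27),
$$I^2\le C\lim\mu\int\theta^{-3}|\nabla\theta|^2\le CD\max_i\theta_i^{-2}\le C.$$

Applying Cauchy–Schwarz to $\int Vz=\mu\int\varphi\,\nabla\log u\cdot\nabla z$ gives $(J\tau)^2\le Jd$. If $r\le1$, then $J\le0$ and $y<1$. So $J\tau^2(1-y)$ can be positive only when $1<r<1/v$. In that case $J\tau^2\le d\le2\log r$. By (20) and (28),
$$\lim Q(z)\ge2-2\gamma(v)-CD^{1/4}|\log D|^{1/2}.$$

We fix $D=D_1<D_2$ so small that the right side is positive. The sequence was arbitrary, so for small $\alpha$ we have $Q>0$ on $\ker\ell\setminus\{0\}$ for every admissible $m$. By Lemma 3, Theorem 3 holds with $\mu_i=D_i/c_\alpha$. ∎

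## 3 Conclusion and further comments

The proofs identify what destroys convexity in the two regimes of Theorem 2. When resources are scarce, it is a favorable half-ball at the boundary that becomes able to sustain a population peak on its own. When they are abundant, it is a small barren patch at the boundary, although the population remains almost uniform.

Two questions are not settled here.

- For $n=1$ with $\rho\to0$, and for $n\ge3$ with $\rho\to1$, we determine the order of $\mu^\pm$ but not an asymptotic constant.
- Theorem 3 uses a narrow neck. We do not know whether $\mu^-=\mu^+$ on an interval, or in convex domains.

## Appendix: proofs of the linear lemmas

**Proof of Lemma 1.** Since $\Lambda$ is bounded, the estimate $\Lambda\le Ca_n$ follows from the bound on the $\limsup$.

Let $\Omega=(0,L)$ and $\overline z=0$. Then
$$z(x)=\int_0^x\frac sL\,z'(s)\,ds-\int_x^L\frac{L-s}L\,z'(s)\,ds.$$
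Hence $\|z\|_\infty^2\le\frac L3\|z'\|_2^2$, and $\Lambda(\rho)\le A_1\rho$. The value $z(x_0)^2=\frac L3\|z'\|_2^2$ is attained by a quadratic polynomial. Making this polynomial constant on $E_r$ and renormalizing gives $z_r$.

For $n\ge3$, we have
$$\sup_{z\in\mathscr C_c^\infty(\mathbb R^n)\setminus\{0\}}\frac{\int_{\mathbb B_r}z^2}{\int|\nabla z|^2}=\frac{r^2}{j_n^2},\tag{A.1}$$
and radial functions suffice. Indeed, $|x|^{1-n/2}J_{n/2-1}(j_n|x|/r)$ has a $\mathscr C^1$ extension outside $\mathbb B_r$ by a multiple of $|x|^{2-n}$. This extension is a positive finite-energy solution of $-\Delta z=(j_n/r)^2\chi_{\mathbb B_r}z$, hence the principal eigenfunction.

For $n=2$, a radial $z\in W_0^{1,2}(\mathbb B_1)$ satisfies $z(x)^2\le\frac1{2\pi}\log\frac1{|x|}\,\|\nabla z\|_2^2$. Therefore
$$\int_{\mathbb B_r}z^2\le\frac{r^2}2\Big(\log\frac1r+\frac12\Big)\|\nabla z\|_2^2.\tag{A.2}$$

For $n\ge2$, we now localize as is customary for sharp Sobolev constants [1]. Fix $\delta>0$. Choose a smooth partition of unity $\sum\xi_i^2=1$, subordinate to small charts that map $\Omega$ locally onto a piece of a half-space with bi-Lipschitz constant $1+\delta$. In each chart, reflect $m$ and $\xi_iz$, and apply Schwarz symmetrization. Then use (A.1) or (A.2) with $\omega_nr^n=2(1+\delta)^n\rho|\Omega|$. Summing over $i$ gives, for small $\rho$,
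$$\int mz^2\le(1+C\delta)A_na_n(\rho)\big(\|\nabla z\|_2^2+C_\delta\|z\|_2^2\big).$$

Let $\overline z=0$ and $\|\nabla z\|_2=1$. Write $z=z^\flat+z^\sharp$, where $z^\flat$ is the projection on the first $M$ Neumann eigenfunctions. For $M=M(\delta)$ large, $C_\delta\|z^\sharp\|_2^2\le\delta$. Moreover, $\int m(z^\flat)^2\le C_M\rho=o(a_n(\rho))$. Applying the last display to $z^\sharp$ and letting $\delta\to0$ proves the bound on the $\limsup$.

Finally, let $n=2$. The function $-\log\max(|x-x_0|,r)$ is bounded in $L^4(\Omega)$, and its Dirichlet integral is equivalent to $\pi\log(1/r)$. Subtracting its mean and normalizing gives $z_r$. ∎

**Proof of Lemma 2.** Let $\mathcal R=(1-\Delta)^{-1}$ on $(\Omega-y)/\sqrt\mu$. The quantity to estimate is
$$\|\nabla\mathcal R^2\delta_0\|_2^2=(\mathcal R^3\delta_0)(0)-(\mathcal R^4\delta_0)(0).\tag{A.3}$$
It is at most $\|\mathcal R\delta_0\|_2^2$, which is bounded by (3).

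Let $\mu\to0$, with $y$ allowed to vary. Along a subsequence, the dilated domains converge to $\mathbb R^n$ or to a half-space. Denote the resolvent of the limit domain by $\mathcal R_\infty$, and extend all functions by zero.

If $F\rightharpoonup F_\infty$ in $L^2$, then $\mathcal RF$ is bounded in $W^{2,2}$ of the dilated domain. Passing to the limit in the weak formulation shows that it converges to $\mathcal R_\infty F_\infty$ locally uniformly, and weakly in $L^2$ together with its gradient. By duality, $\mathcal R\delta_0\rightharpoonup\mathcal R_\infty\delta_0$ in $L^2$. By iteration, the right side of (A.3) converges.

For a half-space with unit normal $e$ and boundary at distance $s$ from $0$, the method of images gives the limit
$$\frac1{(2\pi)^n}\int_{\mathbb R^n}\frac{|\xi|^2}{(1+|\xi|^2)^4}\big(1+\cos(2s\,\xi\cdot e)\big)\,d\xi.$$
For $\mathbb R^n$, the cosine term is absent. The largest value occurs at $s=0$. It equals $1/16$ for $n=1$ and $1/(12\pi)$ for $n=2$.

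For the last assertion, take $y=x_0$, so that $s=0$. The dilated probability densities $F$ have supports shrinking to $0$. The same duality argument gives $\mathcal RF\rightharpoonup\mathcal R_\infty\delta_0$. Hence $\nabla\mathcal R^2F\rightharpoonup\nabla\mathcal R_\infty^2\delta_0$ in $L^2$. We conclude by weak lower semicontinuity on $\mathbb B_T$, and then let $T\to\infty$. ∎
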